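\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\tilde p}
\newcommand{\ts}{\tilde s}

\begin{document}

\title{\bf Traveling solitons single out the Ablowitz--Ladik lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small single-humped traveling solutions are studied for the discrete nonlinear
Schr\"odinger (NLS) equation with the general ten-parameter cubic nonlinearity.
It is proved that the velocities at which they bifurcate from NLS solitons are
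isolated, unless the equation is the Ablowitz--Ladik lattice. In particular, no
other translationally invariant lattice carries the two-parameter soliton
family. No closeness to the integrable case, conservation law or numerical
input is used. Accumulation of the velocities is shown to force convergence of
the inner expansion at every order in the amplitude, and convergence is shown to
determine all ten coefficients.
\end{abstract}

\section{Introduction}

The solitons of the NLS equation $iu_t+u_{xx}+2|u|^2u=0$ have independent
amplitude and velocity. We ask which of the lattices
\begin{equation}\label{dNLS}
i\dot u_n+\frac{u_{n+1}-2u_n+u_{n-1}}{h^2}+f(u_{n-1},u_n,u_{n+1})=0
\end{equation}
retain this property. As in \cite{P06}, with $u=u_n$ and $u_\pm=u_{n\pm1}$,
\begin{align}
f={}&\alpha_1|u|^2u+\alpha_2|u|^2(u_++u_-)+\alpha_3u^2(\bar u_++\bar u_-)
+\alpha_4(|u_+|^2+|u_-|^2)u\nonumber\\
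&+\alpha_5(\bar u_+u_-+u_+\bar u_-)u+\alpha_6(u_+^2+u_-^2)\bar u
+\alpha_7u_+u_-\bar u\nonumber\\
&+\alpha_8(|u_+|^2u_++|u_-|^2u_-)+\alpha_9(u_+^2\bar u_-+\bar u_+u_-^2)\nonumber\\
&+\alpha_{10}(|u_+|^2u_-+|u_-|^2u_+),\label{f}
\end{align}
where the $\alpha_j$ are real and $f(1,1,1)=2$. The Ablowitz--Ladik (AL) lattice
\cite{AL76} has $f=|u|^2(u_++u_-)$. By scaling we may take $h=1$.

Let $\kappa>0$, $\varsigma=\sinh\kappa/\kappa$ and $\partial=-i\,d/dz$. The substitution
\[
u_n=\phi(n-2t\varsigma\sin\beta)\,e^{i\beta n+2it(\cos\beta\cosh\kappa-1)}
\]
gives the differential advance-delay equation
\begin{equation}\label{TW}
D(\partial)\phi=N(\phi,\bar\phi),\qquad
D(k)=2\cos\beta\,(\cosh\kappa-\cos k)-2\sin\beta\,(\varsigma k-\sin k).
\end{equation}
Here $N(\phi,\psi)$ is $f(e^{-i\beta}\phi(z-1),\phi(z),e^{i\beta}\phi(z+1))$ with
$\bar\phi$ replaced by $\psi$. Put
\[
\Gamma(\beta)=f(e^{-i\beta},1,e^{i\beta}),\qquad A^2=\frac{2\cos\beta}{\Gamma(\beta)},\qquad
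\mathcal I=\{\beta\in(0,\pi):\Gamma(\beta)\cos\beta>0\}.
\]
The function $\Gamma$ is a real polynomial in $\cos\beta$, and $\Gamma(0)=2$. For
$\beta\in\mathcal I$ and small $\kappa$, the NLS approximation of \eqref{TW} has the
soliton $A\kappa\sech\kappa z$. Negative $\beta$ are obtained by reflection.

We call $\beta_0\in\mathcal I$ a \emph{sliding wave number} if \eqref{TW} has solutions
$\phi_n\in H^1(\R)$ along some sequence $(\kappa_n,\beta_n)\to(0,\beta_0)$ such that
\begin{equation}\label{sliding}
\kappa_n^{-1}\phi_n(x/\kappa_n)\to A(\beta_0)\sech x\quad\text{in }H^1(\R).
\end{equation}
The limiting velocity is $2\sin\beta_0$. No symmetry or decay rate is imposed on $\phi_n$.

\begin{Theorem}\label{main}
For every function \eqref{f}, the following statements are equivalent:
\begin{itemize}
\item[(a)] the sliding wave numbers have an accumulation point in $\mathcal I$;
\item[(b)] every $\beta\in\mathcal I$ is a sliding wave number;
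\item[(c)] equation \eqref{dNLS} is the AL lattice.
\end{itemize}
\end{Theorem}

The AL solitons $\phi=\sinh\kappa\,\sech\kappa z$ give
(c)$\Rightarrow$(b)$\Rightarrow$(a). We have to prove (a)$\Rightarrow$(c).

Pelinovsky \cite{P06} combined a sufficient condition for translationally invariant
stationary solutions with a normal form test at $\beta=\pi/2$. This selected the
two-parameter family
\begin{equation}\label{cand}
f=\alpha_2|u|^2(u_++u_-)+\alpha_3u^2(\bar u_++\bar u_-)
+\alpha_8(|u_+|^2+|u_-|^2)(u_++u_-)
\end{equation}
with $\alpha_2+\alpha_3+2\alpha_8=1$, for which persistence of traveling solutions was
left open. Theorem \ref{main} replaces these tests by a necessary and sufficient
condition for persistence of the family of small solitons. The condition leaves one
member of \eqref{cand}, and no lattice outside \eqref{cand}.

Pelinovsky, Melvin and Champneys \cite{PMC07} studied one-parameter families near
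$\beta=\pi/2$ by a Melnikov method, under spectral assumptions that were checked
numerically. Khare, Dmitriev and Saxena \cite{KDS06} found exact moving pulses under
constraints on the parameters.

Oxtoby and Barashenkov \cite{OB07} used asymptotics beyond all orders to identify
sliding velocities with zeros of a Stokes constant. They found none for the cubic
on-site lattice and isolated ones for a saturable lattice. Melvin, Champneys and
Pelinovsky \cite{MCP09} computed such zeros for the Salerno model. These are the
closest works to ours. We take from them, and from \cite{PRG88}, the inner equation
and its Borel transform. Their conclusions rest on formal matching and on numerical
evaluation of the constant.

For other equations, Gomide, Guardia, Seara and Zeng \cite{GGSZ21} proved that a Stokes
constant obstructs small Klein--Gordon breathers. The equivalence between vanishing of
a Stokes constant and convergence of the inner series appears in \cite{BGLP26} for a
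fifth-order KdV equation. Theorem \ref{main} is also a non-perturbative lattice
analogue of the rigidity of sine--Gordon breathers \cite{D93,BMW94}.

Section 2 constructs a formal solution and a Stokes constant for each order in
$\kappa^2$. Section 3 proves that the constant vanishes at sliding wave numbers.
Section 4 deduces from (a), by a Liouville argument in $e^{i\beta}$, that every order of
the formal solution converges. Sections 5 and 6 turn convergence into constraints on $f$.
Section 7 discusses the scope of the result.

\section{Formal solutions and their Borel transforms}

Let $\eps=\kappa^2$, $S=\kappa\sech\kappa z$ and $T=i\kappa\tanh\kappa z$. Then
$S^2=T^2+\eps$, $\partial S=TS$, $\partial T=S^2$, and
\begin{equation}\label{shift}
S(z\pm1)=\frac{S}{\cosh\kappa\mp i\varsigma T},\qquad
T(z\pm1)=\frac{T\cosh\kappa\pm i\eps\varsigma}{\cosh\kappa\mp i\varsigma T}.
\end{equation}
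For a power series $Y(T,\eps)$ put $\check Y=Y(-T,\eps)$, and define $\mathcal F(Y)$ by
\[
S^3\mathcal F(Y)=D(\partial)(SY)-A^2N(SY,S\check Y).
\]
We have $D(k)=(k^2+\eps)d(k)$ with $d$ entire, and
$(\partial^2+\eps)(SY)=S^3\partial_T^2[(T^2+\eps)Y]$. So $\mathcal F(Y)$ is a power series
in $(T,\eps)$. It converges if $Y$ does, because $(T^2+\eps)\mathcal F(Y)$ converges by
\eqref{shift}. We write $D_0,d_0$ for $D,d$ at $\kappa=0$, so that $d_0(0)=\cos\beta$. Let
$\mathcal U=\{\beta\in\C:\Gamma(\beta)\cos\beta\ne0\}$, and give $T^n\eps^j$ the weight $n+2j$.

\begin{Lemma}\label{formal}
For $\beta\in\mathcal U$, the equation $\mathcal F(Y)=0$ has a unique formal solution
$Y=\sum_j\eps^jY_j(T)$ with $Y_0(0)=1$. Its coefficients are rational in $e^{i\beta}$,
holomorphic on $\mathcal U$, and real for real $\beta$. Changing $\beta$ to $-\beta$
changes $Y$ to $\check Y$.
\end{Lemma}

\begin{proof}
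The choice of $A$ settles the constant term. Order the monomials by weight, and by
decreasing $n$ within each weight. The equations are then triangular, with diagonal
entries $[(n+1)(n+2)-4-2(-1)^n]\cos\beta\neq0$. The recursion has the stated
properties, by the symmetry of $f$ in $u_\pm$.
\end{proof}

We say that $Y_j$ \emph{converges} if it is holomorphic in $(T,\beta)$ near
$\{0\}\times\mathcal U$. In the rest of this section and in Section 3 we fix $J\ge0$ and assume:
\begin{itemize}
\item[(H$_J$)] $Y_j$ converges for every $j<J$.
\end{itemize}

The Borel transform $T^{n+1}\mapsto k^n/n!$ turns products into convolutions. At $\eps=0$
it turns $\partial$ into multiplication by $k$. Let $W_j(k)$ be the transform of $TY_j$, so
that $T\check Y_j$ has the transform $W_j(-k)$. Write $W=W_J$. The coefficient of $\eps^J$ in
$\mathcal F(Y)=0$ becomes
\begin{equation}\label{Borel}
D_0W=\begin{cases}\langle W,W,W\rangle,&J=0,\\
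\langle W,W_0,W_0\rangle+\langle W_0,W,W_0\rangle+\langle W_0,W_0,W\rangle+G_J,&J\ge1,
\end{cases}
\end{equation}
where
\[
\langle U_1,U_2,U_3\rangle(k)=A^2k^2\int_{t_i\ge0,\ \sum t_i=1}
\gamma(t_1k,t_2k,t_3k)\,U_1(t_1k)U_2(t_2k)U_3(-t_3k)\,dt_1dt_2 .
\]
Each monomial $u_{n+a}u_{n+b}\bar u_{n+c}$ of $f$ contributes its coefficient times
$e^{ia(k_1+\beta)+ib(k_2+\beta)+ic(k_3-\beta)}$ to $\gamma(k_1,k_2,k_3)$. Thus $\gamma$ is real
for real arguments, $\gamma(0)=\Gamma(\beta)$, and $|\gamma|\le Ce^{|\im k|}$ in the
integral. For $J\ge1$, (H$_J$) implies that $W_0$ and $G_J/k^2$ are entire of exponential
type, locally uniformly in $\beta$.

\begin{Lemma}\label{cont}
The function $W$ is holomorphic near $\{k=0\}\times\mathcal U$. Suppose it is holomorphic in
a convex domain $\mathcal D=-\mathcal D$, and $k_b$ is a boundary point with
$d_0(\pm k_b)\ne0$. Then $W$ continues holomorphically to $\pm k_b$. The continuation
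preserves holomorphic dependence on $\beta$.
\end{Lemma}

\begin{proof}
Subtract from $W$ its Taylor polynomial of degree $<s$, and give the remainder $V$ the norm
$\sup|k^{-s}V|$. Since $\int t_i^s\,dt_1dt_2=1/((s+1)(s+2))$, equation \eqref{Borel} is a
contraction for $V$ when $s$ is large and the disc in $k$ is small. This proves the first claim.

Next let $k_0=(1-\eta)k_b$ and $\mathcal B=\{|k-k_b|<2\eta|k_b|\}$, with $\eta$ small. For
$k\in\mathcal B$, split off the corners of the simplex in which an argument of $W$ lies
beyond $\pm k_0$. At most one argument can do so. The vector $\mathbf W=(W(k),W(-k))$
therefore solves a linear equation
\begin{equation}\label{Volterra}
\mathrm{diag}(D_0(k),D_0(-k))\,\mathbf W(k)
=\mathbf g(k)+\int_{k_0}^k\mathbf K(k,l)\mathbf W(l)\,dl,
\end{equation}
where $|\mathbf K|\le C|k-l|$ and $C$ is independent of $\eta$. The functions $\mathbf g$ and
$\mathbf K$ involve $W$ only on the convex hull of $\{\pm k_0,\pm(k-k_0)\}$, which lies in
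$\mathcal D$. So they are holomorphic for $k,l\in\mathcal B$. The integral operator has norm
$O(\eta^2)$, and a Neumann series solves \eqref{Volterra} in $\mathcal B$.
\end{proof}

For $0<\beta<\pi$, the zeros of $d_0$ are the solutions of
\[
\ell(k):=\frac{k-\sin k}{1-\cos k}=\cot\beta .
\]
The function $\ell$ is odd and $\ell'(0)=1/3$. On $(0,2\pi)$, $\ell'$ has the sign of
$2\sin(k/2)-k\cos(k/2)>0$. So $d_0$ has exactly one zero $k_*(\beta)$ in $(-2\pi,2\pi)$. It is
simple, and $k_*(\pi/2)=0$. Choose a connected complex neighborhood $\mathcal V$ of $(0,\pi)$ on
which $k_*$ is holomorphic, simple, and the only zero of $d_0$ on the segment $[-k_*,k_*]$.
Let $\mathcal Z$ be the set of $\beta\in\mathcal V\cap\mathcal U$ for which $W$ continues
holomorphically along this closed segment.

\begin{Lemma}\label{Stokes}
Locally, $\mathcal Z$ is the zero set of a holomorphic function $\Theta(\beta)$. If
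$\beta\in\mathcal I$ and $W$ is square integrable between $0$ and $k_*$, then
$\beta\in\mathcal Z$.
\end{Lemma}

\begin{proof}
Fix $\beta_0$, let $k_b=k_*(\beta_0)$, and let $\mathcal D$ be a thin ellipse with major axis
$[-k_b,k_b]$. Lemma \ref{cont}, applied to $t\mathcal D$ for $0<t<1$, continues $W$ to
$\mathcal D$. Thus \eqref{Volterra} has holomorphic data for $\beta$ near $\beta_0$.

Subtract $(\Theta,0)$ from its right side, where $\Theta$ is the first component of that side
at $k=k_*(\beta)$. By the maximum principle, division by $D_0$ now costs a factor
$O(\eta^{-1})$. So the modified equation has a holomorphic solution $\tilde{\mathbf W}$ in
$\mathcal B$, and $\Theta$ is holomorphic in $\beta$. The difference
$\mathbf W-\tilde{\mathbf W}$ solves \eqref{Volterra} with $\mathbf g=(\Theta,0)$. Iteration
in the norm $\sup|k-k_*||\cdot|$ gives $D_0(W-\tilde W)=\Theta(1+O(\eta))$ between $k_0$ and
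$k_*$. Both claims follow.
\end{proof}

\section{A necessary condition for sliding}

\begin{Proposition}\label{necessary}
Assume {\rm(H$_J$)}. If $\beta_0$ is a sliding wave number at which all real zeros of $d_0$
are simple, then $\beta_0\in\mathcal Z$.
\end{Proposition}

\begin{proof}
We drop the index in \eqref{sliding} and take it large. Let $\sigma=\pi/(2\kappa)$. On the line
$z=x+iy$ with $|y|<\sigma$, put
\[
\delta=\sigma-|y|,\qquad\|\rho\|_{l,y}=\sup_x\,(\delta+|x|)^l|\rho(x+iy)|.
\]
Since $|\cosh\kappa z|^2=\sinh^2\kappa x+\sin^2\kappa\delta$, we have $|S|\le C/(\delta+|x|)$ and
$|T|+\kappa\le C/\delta$.

\emph{Step 1: an approximate solution.} Fix a large integer $s$. Constants depend on $s$ only
when this is indicated. Let $Y^s$ consist of $\sum_{j<J}\eps^jY_j$ and the other terms of $Y$ of
weight less than $2J+s$. By (H$_J$), $Y^s$ and $\mathcal F(Y^s)$ converge. Moreover,
$\mathcal F(Y^s)$ is $\eps^J$ times a series with terms of weight at least $s$. So
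$\phi^s=ASY^s$ satisfies, for $\delta\ge\delta_s$,
\begin{equation}\label{residual}
\|\phi^s\|_{1,y}\le C,\qquad
\|D(\partial)\phi^s-N(\phi^s,\bar\phi^s)\|_{3,y}\le C_s\eps^J\delta^{-s}.
\end{equation}
Off the real line, $\bar\phi$ denotes the function $\overline{\phi(\bar z)}$.

\emph{Step 2: inversion of $D$.} Let $\xi_j$ be the finitely many real zeros of $D$. Then
\begin{equation}\label{fractions}
\frac1{D(k)}=\frac{a+bk}{k^2+\kappa^2}+\sum_j\frac{c_j}{k-\xi_j}+e(k),
\end{equation}
where $a\to1/\cos\beta_0$, the numbers $b,c_j$ are bounded, and $e$ is bounded in $H^2(\R)$. In
particular, the kernel of $e(\partial)$ is bounded in $L^1((1+|x|)dx)$. If $\rho\in L^2$ and
$D(\partial)\rho=G\in L^1\cap L^2$, then $\hat G(\xi_j)=0$. Hence $(\partial-\xi_j)^{-1}G$ can be
computed by integrating from either end of the line, and
\begin{equation}\label{tail}
|(\partial-\xi_j)^{-1}G(x)|\le\int_{|x'|\ge|x|}|G(x')|\,dx'.
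\end{equation}
For $r(x)=\kappa^{-1}\rho(x/\kappa)$ and $g(x)=\kappa^{-3}G(x/\kappa)$ this gives
\begin{equation}\label{scaled}
r=K_\kappa*g+O\Big(\kappa\int_{|x'|\ge|x|}|g|\Big),\qquad
K_\kappa\to K_0=\frac{e^{-|x|}}{2\cos\beta_0}\ \text{ in }L^1((1+|x|)dx).
\end{equation}

\emph{Step 3: the real line.} Apply \eqref{scaled} to $\rho=\phi$ with the weight
$\omega=\min(1+|x|,L)$. By \eqref{sliding}, $r$ is bounded in $L^2$, and $|r|\le\eta$ outside a
fixed interval that depends on $\eta$. Therefore
$\|\omega r\|_\infty\le C_\eta+C(\eta^2+\kappa)\|\omega r\|_\infty$. Taking $\eta$ small and
$L\to\infty$ gives $\|\phi\|_{1,0}\le C$.

From now on let $\rho=\phi-\phi^s$. By the implicit function theorem, a small change of phase
and a translation by $o(1/\kappa)$ make $\rho$ orthogonal to $iS$ and $S'$ in the real $L^2$
product. We claim that
\begin{equation}\label{real}
\|\rho\|_{1,0}\le C_s\eps^J\sigma^{-s}.
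\end{equation}
If not, the ratio of the two sides tends to infinity along a subsequence. Apply \eqref{scaled}
to $\rho/\|\rho\|_{1,0}$. By \eqref{residual}, $|g|\le C(1+|x|)^{-3}$, and the same bound holds
for $K_0*g$ and its derivative. So a subsequence of $r$ converges in the norm
$\sup(1+|x|)|r|$. Its limit is nonzero and solves $r-r''=(4r+2\bar r)\sech^2x$. The $L^2$
solutions of this equation are real combinations of $i\sech x$ and $(\sech x)'$. This
contradicts orthogonality.

\emph{Step 4: the strip.} By \eqref{TW}, the translates of $(\phi,\bar\phi)$ solve a polynomial
ODE in the Banach space with norm $\sup(1+|x|)|\cdot|$. Thus $\phi$ continues holomorphically in
$y$ as long as this norm stays bounded. Let $m(\delta)$ be the supremum of $\|\rho\|_{1,y}$ over
$|y|\le\sigma-\delta$. While $m(\delta)\le1$ and $\delta\ge\delta_s$, \eqref{residual} gives
\[
\|D(\partial)\rho\|_{3,y}\le Cm(\delta)+C_s\eps^J\delta^{-s}.
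\]
Take $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and let $\Pi=\chi(\delta\partial/R)$ with
$1\le R\le\delta$. After multiplication by $1-\chi(\delta k/R)$, the first term of
\eqref{fractions} is $(\delta/R)^2$ times a function of $\delta k/R$ that is bounded in $H^2$.
Together with \eqref{tail}, this gives
\[
\|\rho-\Pi\rho\|_{1,y}\le C(R^{-2}+\delta^{-1})\|D(\partial)\rho\|_{3,y}.
\]
We obtain $\Pi\rho$ from any line $y'$ with $|y-y'|\le\delta$ by the multiplier
$\chi(\delta k/R)e^{-(y-y')k}$. So $\|\Pi\rho\|_{1,y}\le C_R\,m(\min(2\delta,\sigma))$. Fix $R$
large, independently of $s$, and increase $\delta_s$. Then
\[
m(\delta)\le2C_R\,m(\min(2\delta,\sigma))+C_s\eps^J\delta^{-s}.
\]
If $2^s>4C_R$, iteration from \eqref{real} yields
\begin{equation}\label{strip}
m(\delta)\le C_s\eps^J\delta^{-s}.
\end{equation}
Increase $\delta_s$ again so that the right side is below $1/2$. By continuity, \eqref{strip}
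holds for all $\delta_s\le\delta\le\sigma$.

\emph{Step 5: the inner limit.} Move the origin of $z$ to $-i\sigma$. Then $S$ and $T$ tend to
$i/z=\int_0^\infty e^{ikz}dk$. By \eqref{strip} and Montel's theorem, a subsequence of
$A^{-1}\eps^{-J}(\rho,\bar\rho)$ converges in $\im z>\delta_s$. The limits are
$O(|z|^{-1}(\im z)^{-s})$. By the Paley--Wiener theorem they equal
$\int_0^\infty V(\pm k)e^{ikz}dk$, with $V\in L^2_{\rm loc}(\R)$ and
$\|V\|_{L^2(-t,t)}=O(t^{s+1/2})$ as $t\to0$.

Let $\tilde W$ be $V$ plus the Taylor polynomial of $W$ of degree $<s$. Divide the equation for
$\rho$ and its conjugate by $A\eps^J$ and pass to the limit. The result says that $\tilde W$
solves \eqref{Borel} for almost every real $k$. Put $I(t)=\int_{-t}^t|\tilde W-W|$. Estimate each
convolution with the difference in $L^1$ and the other two factors in $L^2$. For small $t$ this
gives $I'\le CI/t$, with $C$ independent of $s$. Since $I=O(t^{s+1})$, the choice $s>C$ forces
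$I=0$ near $0$. By Gronwall's inequality, $I=0$ up to $|k_*|$. Hence $W$ is square integrable,
and Lemma \ref{Stokes} applies.
\end{proof}

\section{Convergence of the formal solution}

From now on we assume statement (a) of Theorem \ref{main}.

\begin{Proposition}\label{convergence}
Every $Y_J$ converges.
\end{Proposition}

\begin{proof}
By induction we may assume (H$_J$). A multiple real zero of $d_0$ is a critical point of $\ell$.
For $\beta$ in a compact subset of $(0,\pi)$ the real zeros are bounded, so multiple zeros occur
for only finitely many such $\beta$. By Proposition \ref{necessary}, $\mathcal Z$ has an
accumulation point in the connected set $\mathcal V\cap\mathcal U$. By Lemma \ref{Stokes},
$\mathcal Z=\mathcal V\cap\mathcal U$.

\emph{$W$ is entire.} Let $R(\beta)$ be the radius of convergence of $W=\sum w_nk^n$. If it is
finite, Lemma \ref{cont} shows that $W$ has a singular point $k$ with $|k|=R(\beta)$ and
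$d_0(k)d_0(-k)=0$. Outside neighborhoods of the points $\pm\pi/2$ modulo $2\pi$, the function
$\tan\beta$ is bounded, so the zeros of $d_0$ stay away from $0$. Near $\pi/2$ the only small
zero is $k_*$, and $W$ is regular at $\pm k_*$. The point $-\pi/2$ is treated by symmetry. Thus
$R(\beta)$ has a positive lower bound on all of $\mathcal U$.

The functions $n^{-1}\log|w_n|$ are subharmonic in $e^{i\beta}$ on $\C$ minus a finite set. They
are locally uniformly bounded above, by Lemma \ref{cont}. We use the following standard facts
\cite[Chapter 3]{R95}. The upper limit $-\log R$ of such a sequence agrees almost everywhere with
its upper regularization, which is subharmonic or identically $-\infty$. A subharmonic function
that is bounded above on $\C$ minus a finite set is constant. So there is $R_0$ with
$R(\beta)\ge R_0$ everywhere and equality almost everywhere. For finite $R_0$, however, $d_0$
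vanishes on $|k|=R_0$ only for a null set of $\beta$. Hence $R_0=\infty$. By Hartogs' lemma, $W$
is holomorphic on $\C\times\mathcal U$.

\emph{$W$ has exponential type.} Let $\beta$ lie in a compact subset of $\mathcal U$ on which
$\sin\beta\ne0$. For large $|k|$,
\[
|D_0|+|D_0'|\ge ce^{|\im k|},\qquad|D_0''|\le Ce^{|\im k|}.
\]
So the large zeros of $D_0$ are uniformly separated, and $|D_0|\ge c\eta e^{|\im k|}$ at distance
at least $\eta$ from them, for $0<\eta\le1$. These zeros satisfy $e^{|\im k|}\asymp|k|$, so each
annulus of unit width contains a bounded number of them. Consequently there is $r_0\ge2$ with the
following property. For every large $\nu$ there are radii $r_0<r_1<r_2<\dots\to\infty$, with gaps
at most $1/\nu$, such that $|D_0|\ge c\nu^{-1}e^{|\im k|}$ on $|k|=r_n$ for $n\ge1$.

Let $M(r)$ be the maximum of $|W|$ and $|W_0|$ on $|k|\le r$. By \eqref{Borel},
\[
M(r_n)\le C\nu\big[e^{Cr_n}+(M*M*M)(r_n)\big].
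\]
The weight $\omega(r)=e^{\nu r}(1+\nu r)^{-2}$ satisfies $\omega>1/2$ and
$\omega*\omega\le8\omega/\nu$. Let $H_n=\sup_{r\le r_n}M/\omega$, so that $H_1\le2M(r_0+1)$. At
most one argument in the convolution exceeds $r_{n-1}$. For large $\nu$ we therefore have
\[
H_n\le\max\{H_{n-1},\,1+C\nu^{-1}H_{n-1}^2H_n\}.
\]
If $\nu$ is large enough, induction gives $H_n\le\max(H_1,2)$. Hence $|W|\le Ce^{\nu|k|}$. The
maximum principle in $\beta$ extends this bound to the points where $\sin\beta=0$. Cauchy's
estimates now show that $Y_J$ converges.
\end{proof}

As a first consequence we recover the normal form constraint of \cite{P06}.

\begin{Corollary}\label{half}
$\Gamma(\pi/2)=\alpha_1+2\alpha_4-2\alpha_5-2\alpha_6+\alpha_7=0$.
\end{Corollary}

\begin{proof}
Suppose not, and take a real $\beta\ne\pi/2$ close to $\pi/2$. For $J=0$, \eqref{Borel} reads
\[
\frac{d_0(k)}{\cos\beta}W_0(k)
=2\int\frac{\gamma}{\Gamma(\beta)}\,W_0(t_1k)W_0(t_2k)W_0(-t_3k)\,dt_1dt_2 .
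\]
Since $k_*$ is small, both fractions are positive for real $|k|<|k_*|$. So $W_0$ has no zero of
least modulus in this interval, and it is positive there. At $k=k_*$ the right side is then
positive. The left side vanishes, because $W_0$ is entire. This is a contradiction.
\end{proof}

\section{Constraints from stationary solutions}

At $\beta=0$ we have $A=1$ and $Y=\check Y$. With $\mu=e^\kappa$ and $\lambda=\mu+\mu^{-1}$, the
series $\phi=SY$ solves $F(\phi(z-1),\phi(z),\phi(z+1))=0$, where
\begin{align*}
F(u,v,w)={}&u+w-\lambda v+a_1v^3+a_2v^2(u+w)+a_3v(u^2+w^2)\\
&+a_4uvw+a_5(u^3+w^3)+a_6uw(u+w)
\end{align*}
and
\[
(a_1,\dots,a_6)=(\alpha_1,\ \alpha_2+\alpha_3,\ \alpha_4+\alpha_6,\ 2\alpha_5+\alpha_7,\
\alpha_8,\ \alpha_9+\alpha_{10}).
\]
Treat $\mu$ as an indeterminate. There is a unique odd series
$\Phi(E)=E+\dots\in\C(\mu)[[E]]$ such that $x_n=\Phi(\mu^nE)$ solves
$F(x_{n-1},x_n,x_{n+1})=0$. It parametrizes the unstable manifold. The next lemma is purely
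algebraic and holds for every $f$. It will exclude branch points of $\Phi$.

\begin{Lemma}\label{tails}
For every $L\ge1$, $x_0$ belongs to the field $\C(\mu)(x_n:|n|\ge L)$.
\end{Lemma}

\begin{proof}
We work in the field of Puiseux series in $E$ over the algebraic closure of $\C(\mu)$. Give this
closure an absolute value that is trivial on $\C$ and has $|\mu|>1$. For a series with leading
term $aE^e$, put $|aE^e+\dots|=|a||E|^e$, where $|E|$ is positive and smaller than every power of
$|\mu|$. This is a valuation of rank two. The automorphism $\tau:E^e\mapsto\mu^eE^e$ sends $x_n$
to $x_{n+1}$.

Let $\mathcal K$ be the algebraic closure of $\C(\mu)(x_n:n\in\mathbb Z)$. Every $x_n$ is
algebraic over any two consecutive terms. If the lemma fails, some automorphism $\sigma$ of
$\mathcal K$ over $\C(\mu)$ moves a finite nonempty set of the $x_n$. Conjugating by a power of
$\tau$, we may assume that the first term moved is $x_0$ and the last is $x_{l-1}$.

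\emph{Case $a_5\ne0$.} Let $M=\max_{0\le n<l}|\sigma x_n|$. If $M^2<|\lambda|$, subtract the
equations for $(x_n)$ and $(\sigma x_n)$ at a site that maximizes $|\sigma x_n-x_n|$. The term
$\lambda(\sigma x_n-x_n)$ strictly dominates the others, which is impossible. If
$M^2\ge|\lambda|$, take the first $n$ with $|\sigma x_n|=M$. Then $a_5(\sigma x_n)^3$ strictly
dominates the equation at site $n-1$, which is also impossible.

\emph{Case $a_5=0$.} Now
\begin{align}
F={}&(a_3v+a_6u)w^2+(1+a_2v^2+a_4uv+a_6u^2)w\nonumber\\
&+(u-\lambda v+a_1v^3+a_2uv^2+a_3u^2v).\label{quadratic}
\end{align}
The polynomial $F(x_{-2},x_{-1},\cdot)$ has the two distinct roots $x_0$ and $\sigma x_0$. So
$(a_3,a_6)\ne(0,0)$, and $\sigma x_0$ has order $E^{-1}$.

Let $\mathcal G_n$ be the group of automorphisms of $\mathcal K$ over $\C(\mu)$ that fix $x_j$ for
all $j\ge n+l$. Then $\sigma_n=\tau^n\sigma\tau^{-n}\in\mathcal G_n\subset\mathcal G_{n+1}$. The
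orbit $\mathcal X_n=\mathcal G_nx_n$ is finite and equals $\tau^n\mathcal X_0$. Choose
$\rho\in\mathcal G_0$ so that $u=\rho x_0$ has the largest absolute value in $\mathcal X_0$. Since
$u$ has negative order in $E$, every element of $\mathcal X_1\cup\mathcal X_2$ is strictly smaller
than $u$.

Put $t=\rho x_{-1}$. The two roots $v$ of $F(t,u,v)=0$ are $\rho x_1$ and $\rho\sigma_1x_1$, so
they lie in $\mathcal X_1$. In the same way, for each such $v$, both roots $w$ of $F(u,v,w)=0$ lie
in $\mathcal X_2$. Thus all these roots satisfy $|v|,|w|<|u|$.

If $a_6\ne0$, \eqref{quadratic} shows that the sum of the two roots $w$ has absolute value $|u|$.
This is a contradiction. So $a_6=0$ and $a_3\ne0$. The product of the roots $w$ is
$u^2+u/(a_3v)+o(u^2)$, and it must be $o(u^2)$. Hence $a_3uv=-1+o(1)$ for both roots $v$. The sum
and product of these two roots now give
\[
a_2u^2+a_4tu=1+o(1),\qquad t/u-\lambda+a_1u^2+a_2tu+a_3t^2=O(u^{-2}).
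\]
The first relation forces $a_4\neq0$ and $t=-a_2u/a_4+O(1/u)$. The second becomes
$Cu^2-\lambda=O(1)$ with $C\in\C$. This is impossible, since $|u|^2>|\lambda|>1$.
\end{proof}

\begin{Lemma}\label{rational}
The series $\Phi$ is a rational function of $E$.
\end{Lemma}

\begin{proof}
The substitution $S=2\kappa E/(1+E^2)$, $T=i\kappa(E^2-1)/(E^2+1)$ embeds the ring
$\C[[T,\kappa]][S]$ in $\C[[\kappa,E]]$. It turns the unit shift into $E\mapsto\mu E$. By
uniqueness it sends $\phi$ to $\Phi(c_1E)$, for some nonzero $c_1\in\C[[\kappa]]$. So it suffices
to prove that $Y$ is rational in $T$ over $\C((\kappa))$. Also, Lemma \ref{tails} gives an identity
\begin{equation}\label{PQ}
Q\phi=P,\qquad Q\ne0,
\end{equation}
where $P$ and $Q$ are polynomials in $\mu$ and the $\phi(z+n)$ with $|n|\ge L$.

Measure $z$ from the pole, so that $S=i\kappa/\sinh\kappa z$ and $T=i\kappa\coth\kappa z$. Expand
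$\phi=\sum\eps^j\phi_j(z)$. By Proposition \ref{convergence}, each $\phi_j$ is meromorphic at
infinity. Let $\Omega$ be the exterior of a large square centered at $0$, with sides parallel to
the axes. We choose it so that $\phi_0$ and its unit shifts are holomorphic and small in $\Omega$.
For $j\ge1$, $\phi_j$ solves a linear three-term recurrence. Its outer coefficients are
$1+O(z^{-2})$ and do not depend on $j$, and its source is polynomial in the lower orders. Solve it
from the right for $\mathrm{Re}\,z\ge0$ and from the left for $\mathrm{Re}\,z\le0$. By induction,
every $\phi_j$ is holomorphic in $\Omega$.

Take a disc $U$ containing the closed square, and let $\mathcal O$ be the ring of functions
holomorphic near $\overline U$. For large $L$, both $Q$ and $P/S$ lie in $\mathcal O[[\kappa]]$.
After canceling a power of $\kappa$, we may assume $Q|_{\kappa=0}\not\equiv0$. This function has
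finitely many zeros in $\overline U$. Hence $\mathcal O[[\kappa]]/(Q)$ is a finitely generated
$\C[[\kappa]]$-module. By the Cayley--Hamilton theorem, $Q$ divides a monic polynomial
$Q_1(\zeta)$ over $\C[[\kappa]]$, where $\zeta=i/T=\tanh(\kappa z)/\kappa$.

By \eqref{PQ}, the coefficients of the $\kappa$-expansion of $Q_1Y$ are entire in $z$. The change
of variable $\zeta=z+O(\eps)$ has polynomial coefficients, so they remain entire when we expand at
fixed $\zeta$. They are $O(\zeta^{\deg Q_1})$, because each $Y_j$ is holomorphic at $T=0$. So
$Q_1Y$ is a polynomial in $\zeta$.
\end{proof}

\begin{Lemma}\label{stationary}
We have $a_1=a_3=a_5=a_6=0$.
\end{Lemma}

\begin{proof}
A coefficientwise limit of rational series of bounded degree is rational, since the ranks of the
Hankel matrices stay bounded. We apply this to rescalings of $\Phi$, and of its parts with exponents
in a fixed residue class. Each limit below exists because the rescaled recursion for the
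coefficients has a nonsingular limit.

\emph{The limit $\mu\to\infty$.} Let $\Psi=\lim\mu^{-j/2}\Phi(\mu^{j/2}E)$, and use the equation
$F(x_{-2},x_{-1},x_0)=0$. For $j=0$ we get $\Psi+a_5\Psi^3=E$, so $a_5=0$. For $j=1$ we then get
$\Psi+a_3E\Psi^2=E$, so $a_3=0$. For $j=2$ we then get $\Psi+a_2E^2\Psi+a_6E\Psi^2=E$. Its
discriminant $(1+a_2E^2)^2+4a_6E^2$ must be a square. Hence
\begin{equation}\label{c1}
a_6\in\{0,-a_2\}.
\end{equation}

\emph{The limit $\lambda\to0$.} Let $X_1,X_3$ be the limits of the parts of
$\lambda^{-1/2}\Phi(\lambda^{1/2}E)$ with exponents $1,3$ modulo $4$. A dot denotes $E\,d/dE$. With
$b_1=3a_1-a_4$ and $b_2=a_1+a_4$, we obtain
\[
\dot X_1=X_1-b_1X_1^2X_3-b_2X_3^3,\qquad\dot X_3=-X_3+b_1X_1X_3^2+b_2X_1^3 .
\]
The first integral $4X_1X_3-2b_1X_1^2X_3^2-b_2(X_1^4+X_3^4)$ vanishes. If $b_2\ne0$, then
$t=X_3/X_1$ is nonconstant and $X_1^2=4t/(b_2+2b_1t^2+b_2t^4)$. This curve has genus two unless
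$b_1=\pm b_2$. Hence
\begin{equation}\label{c2}
a_1\in\{0,a_4,-a_4\}.
\end{equation}

\emph{The limits $\lambda\to\eta=\pm1$.} Put $\nu=\lambda-\eta$. Write the parts of
$\Phi(\nu^{1/3}E)$ with exponents $1,3,5$ modulo $6$ as $\nu^{1/3}X_1$, $\nu X_3$, $\nu^{2/3}X_5$.
In these three classes, the leading terms of $\mu^j+\mu^{-j}-\lambda$ are $\nu(j-1)$, $-3\eta$ and
$-\nu(j+1)$. The limit equations are
\[
\dot X_1=X_1-b_3X_1^2X_5,\qquad3\eta X_3=b_4X_1^3,\qquad
\dot X_5=-X_5+b_3X_1X_5^2+b_5X_1^2X_3,
\]
where $b_3=3(a_1+\eta a_2)$, $b_4=a_1+a_4+\eta(a_2+a_6)$ and $b_5=3(a_1-\eta a_6)$. Let
$b_6=\eta b_4b_5/3$. The product $v=X_1X_5$ satisfies $\dot v=b_6X_1^6=6v-3b_3v^2$. This gives
$X_1=E(1+b_3b_6E^6/12)^{-1/3}$, and therefore
\begin{equation}\label{c3}
b_3b_4b_5=0\quad\text{for both }\eta=\pm1 .
\end{equation}

The normalization of $f$ now reads $a_1+a_4+2a_2+2a_6=2$. If $a_6=-a_2$, then $b_4=2$, and
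\eqref{c3} gives $a_1=a_2=a_6=0$. Otherwise $a_6=0$ by \eqref{c1}. Suppose that $a_1\ne0$. By
\eqref{c3}, both $\pm a_2$ belong to $\{a_1,a_1+a_4\}$. By \eqref{c2}, this set is $\{a_1,2a_1\}$
or $\{a_1,0\}$. So $a_2=a_1+a_4=0$, which violates the normalization.
\end{proof}

\section{Constraints from slowly traveling solutions}

We now know that $\alpha_1=\alpha_8=0$, $\alpha_4=-\alpha_6$, $\alpha_{10}=-\alpha_9$ and
$2a_2+a_4=2$. The remaining constraints come from the first order in $\beta$. Put
\[
p=\cosh\kappa-i\varsigma T,\qquad\tp=\lambda-p,\qquad w=p\tp-1,\qquad g=a_2+a_4/\lambda .
\]
By \eqref{shift} and uniqueness, the solution at $\beta=0$ is $y=\varsigma S/\sqrt g$. It satisfies
$y(z+1)=y/p$, $y(z-1)=y/\tp$ and $gy^2=w$.

By Lemma \ref{formal}, $ASY=y(1+i\beta\vartheta)+O(\beta^2)$, where $\vartheta$ is odd in $T$.
Regard $q=1+\vartheta(z+1)-\vartheta(z)$ as a function of $p$. Then $\beta q$ is the phase
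difference between neighboring sites. The reflection $z\mapsto-z-1$ sends $p$ to $1/p$, and the
shift fixes $p=\mu^{\pm1}$. Hence
\begin{equation}\label{sym}
q(1/p)=q(p),\qquad q(\mu^{\pm1})=1 .
\end{equation}
Let $m=\alpha_2-\alpha_3$, $b=2\alpha_6$, $c=\alpha_7$, $r=2\alpha_9$, and
\[
B(p,\tp)=m+\frac bp+\frac c{\tp}+r\Big(\frac1{p\tp}-\frac1{\tp^2}\Big).
\]
We have $2\varsigma y'/y=\tp-p$ and $p(z-1)=1/\tp$. So the terms of order $\beta$ in \eqref{TW},
multiplied by $gp/(iy)$, give
\begin{equation}\label{phase}
\Lambda q:=[g+wB(p,\tp)]\,q(p)-\frac p{\tp}\,[g+wB(\tp,p)]\,q(1/\tp)=gp(\tp-p).
\end{equation}

\begin{Lemma}
The function $q$ belongs to $\C(\mu,p)$.
\end{Lemma}

\begin{proof}
By Proposition \ref{convergence}, the coefficients of the $\eps$-expansion of $q$ are holomorphic
at $T=0$. As in Lemma \ref{rational}, the recurrence \eqref{phase} continues the coefficients in $z$
to the exterior of a fixed square. After $L$ iterations, it expresses $q$ at $z$ as an affine function
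of $q$ at $z+L$, with coefficients rational in $T$. This replaces \eqref{PQ}, and the same argument
shows that $q$ is rational over $\C((\kappa))$. Finally, \eqref{phase} determines the Taylor
coefficients of $q$ at $p=1/\mu$ recursively, with divisors $g(1-\mu^{-2n-2})$. So they lie in $\C(\mu)$.
\end{proof}

\begin{Lemma}\label{slow}
We have $\alpha_3=\alpha_5=\alpha_6=\alpha_7=\alpha_9=0$.
\end{Lemma}

\begin{proof}
We expand rational functions as formal Laurent series in $1/\lambda$, with $\mu\sim\lambda$. The
symbols $O$, $o$ and $\sim$ refer to these series. Note that $1/\lambda=O(g)$.

Suppose $p=O(1)$, and set $p_0=p$, $p_{j+1}=1/\tp_j$ and $q_j=q(p_j)$. Then
$w_{j+1}=w_j/\tp_j^{\,2}$, so $w_j\sim w\lambda^{-2j}$. For $j\ge1$ we have $p_j\sim1/\lambda$, and
\eqref{phase} reads
\begin{equation}\label{rec}
[g+w_j(b\lambda+O(1))]\,q_j=g(1+o(1))+[O(w_j)+O(g\lambda^{-2})]\,q_{j+1}.
\end{equation}
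As $j\to\infty$, $p_j\to1/\mu$ and $q_j\to1$. By downward induction, $q_j\sim1$ as long as $w_j$ and
$b\lambda w_j$ are $o(g)$.

\emph{Step 1: $b=0$.} Suppose $b\ne0$, and keep $p$ fixed, so that $w\sim\lambda p$. Then $q_2\sim1$
and $q_1=O(g)$. Now \eqref{phase} gives $q(p)\sim gp/(mp+b)$, which contradicts \eqref{sym}. Thus
$\alpha_4=\alpha_6=0$. By Corollary \ref{half}, $c=2\alpha_5$. It follows that $a_4=2c$ and $a_2+c=1$.

\emph{Step 2: $r=0$ and $m=a_2\ne0$.} Let $s$ be an indeterminate and $\ts=1-s$. For
$p=1/(\lambda s)$ we have $w=\ts/s+O(\lambda^{-2})$ and $q_1\sim1$. By \eqref{sym} and \eqref{phase},
\begin{equation}\label{qs}
q(\lambda s)=\frac{g+\ts(c/\lambda-rs)(1+o(1))+O(\lambda^{-2})}
{gs+\ts(m+c/\lambda+rs)+O(\lambda^{-2})}.
\end{equation}
Equation \eqref{phase} at $p=\lambda s$ says that
\[
H(s):=\frac{g+wB(p,\tp)}{\lambda p}\,q(p)+gs
=\big(m\ts+c/\lambda+O(\lambda^{-2})\big)\,q(\lambda s)+gs
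\]
is invariant under $s\leftrightarrow\ts$. If $(a_2,r)\ne(0,0)$, then
\[
\lim_{\lambda\to\infty}H=a_2+s\ts\,\frac{a_2(m-a_2)-r(m+a_2)\ts}{a_2s+m\ts+rs\ts}.
\]
For $r=0$, invariance gives $m=a_2$. For $r\ne0$, the behavior at $s=\infty$ gives $m=-a_2$, and
invariance then gives $a_2=m=0$.

It remains to exclude the case $a_2=rm=0$. Here $c=1$ and $g=2/\lambda$. By \eqref{qs},
\[
\lim_{\lambda\to\infty}\lambda H=\begin{cases}2s-1,&r\ne0,\\3+s,&m\ne0,\\
2s+(3-s)/(1+s),&r=m=0.\end{cases}
\]
None of these functions is invariant. Hence $\alpha_3=\alpha_9=0$ and $m\ne0$.

\emph{Step 3: $c=0$.} We now have $g=m+2c/\lambda$. Direct substitution gives
\[
gp(\tp-p)-\Lambda1=\frac{2c}\lambda\,w\Big(1-\frac p{\tp}\Big),\qquad
\Lambda\frac wp=w\Big(1-\frac p{\tp}\Big)\Big(m\lambda+c+\frac c{p\tp}\Big).
\]
Suppose $c\ne0$, and define $e$ by
\[
q=1+\frac{2c}{\lambda(m\lambda+c)}\Big(\frac wp-ce\Big).
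\]
Since $w/p=\lambda-p-1/p$, we have $e(1/p)=e(p)$ and $e(1/\mu)=0$. Moreover,
$\Lambda e=w(1-p/\tp)/(p\tp)$. Keep $p$ fixed. The downward induction used for \eqref{rec} gives
$e(p_1)=O(w_1)=o(1)$. It follows that $e(p)\sim1/(m\lambda p)$, which is not invariant under
$p\mapsto1/p$. Hence $c=0$, and so $\alpha_5=\alpha_7=0$.
\end{proof}

By Lemmas \ref{stationary} and \ref{slow}, all coefficients other than $\alpha_2$ vanish. The
normalization gives $\alpha_2=1$. This completes the proof of Theorem \ref{main}.

\begin{Example}
Isolated sliding wave numbers do occur. Fix $\beta_0\in(0,\pi)$ with $\beta_0\ne\pi/2$, and let
\[
f=\alpha_2|u|^2(u_++u_-)
+\alpha_5\big[(\bar u_+u_-+u_+\bar u_-)u-2\cos(2\beta_0)\,u_+u_-\bar u\big],
\]
where $\alpha_5\ne0$ and $\alpha_2=1-2\alpha_5\sin^2\beta_0>0$. At $\beta=\beta_0$ the bracket vanishes
for every real profile $\phi$. So $\phi=\alpha_2^{-1/2}\sinh\kappa\,\sech\kappa z$ solves \eqref{TW}
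for all $\kappa$. These pulses are of the kind studied in \cite{KDS06}. Thus statement (a) cannot be
weakened to the existence of one sliding wave number.
\end{Example}

\section{Conclusion}

We have shown that, for every cubic lattice \eqref{dNLS}--\eqref{f} other than the AL lattice, each
compact subset of $\mathcal I$ contains only finitely many sliding wave numbers. Near every other point
of $\mathcal I$, equation \eqref{TW} with small $\kappa$ has no solution close to the NLS soliton. This
covers the on-site and Salerno lattices, the Hamiltonian lattices of \cite{P06}, and all non-AL
translationally invariant lattices of that paper, including those in \eqref{cand}.

The theorem concerns single-humped solutions of small amplitude whose wave number tends to a point of
$\mathcal I$. It does not treat multi-humped or large solutions, or the joint limits in which $\beta$
tends to an endpoint of $\mathcal I$, such as $0$ or $\pi/2$. It is therefore consistent with the
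one-parameter families near $\beta=\pi/2$ found in \cite{P06,PMC07}. The number and location of the
sliding wave numbers of a given lattice are not determined here.

\begin{thebibliography}{BGLP26}

\bibitem[AL76]{AL76} M.J. Ablowitz and J.F. Ladik, ``Nonlinear differential-difference equations and
Fourier analysis'', J. Math. Phys. {\bf 17}, 1011--1018 (1976).

\bibitem[BGLP26]{BGLP26} R. Barrio, V. Gelfreich, J.T. L\'azaro, and J.R. Pacha, ``Singularly embedded
solitons and Stokes phenomenon in the fifth order KdV equation'', arXiv:2611.18102 (2026).

\bibitem[BMW94]{BMW94} B. Birnir, H.P. McKean, and A. Weinstein, ``The rigidity of sine-Gordon
breathers'', Comm. Pure Appl. Math. {\bf 47}, 1043--1051 (1994).

\bibitem[D93]{D93} J. Denzler, ``Nonpersistence of breather families for the perturbed sine Gordon
equation'', Comm. Math. Phys. {\bf 158}, 397--430 (1993).

\bibitem[GGSZ21]{GGSZ21} O.M.L. Gomide, M. Guardia, T.M. Seara, and C. Zeng, ``On small breathers of
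nonlinear Klein--Gordon equations via exponentially small homoclinic splitting'', arXiv:2107.14566 (2021).

\bibitem[KDS06]{KDS06} A. Khare, S.V. Dmitriev, and A. Saxena, ``Exact moving and stationary solutions
of a generalized discrete nonlinear Schr\"odinger equation'', arXiv:nlin/0612012 (2006).

\bibitem[MCP09]{MCP09} T.R.O. Melvin, A.R. Champneys, and D.E. Pelinovsky, ``Discrete traveling solitons
in the Salerno model'', SIAM J. Appl. Dyn. Syst. {\bf 8}, 689--709 (2009).

\bibitem[OB07]{OB07} O.F. Oxtoby and I.V. Barashenkov, ``Moving solitons in the discrete nonlinear
Schr\"odinger equation'', Phys. Rev. E {\bf 76}, 036603 (2007).

\bibitem[P06]{P06} D.E. Pelinovsky, ``Translationally invariant nonlinear Schr\"odinger lattices'',
Nonlinearity {\bf 19}, 2695--2716 (2006); arXiv:nlin/0603022.

\bibitem[PMC07]{PMC07} D.E. Pelinovsky, T.R.O. Melvin, and A.R. Champneys, ``One-parameter localized
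traveling waves in nonlinear Schr\"odinger lattices'', Physica D {\bf 236}, 22--43 (2007).

\bibitem[PRG88]{PRG88} Y. Pomeau, A. Ramani, and B. Grammaticos, ``Structural stability of the
Korteweg--de Vries solitons under a singular perturbation'', Physica D {\bf 31}, 127--134 (1988).

\bibitem[R95]{R95} T. Ransford, {\em Potential Theory in the Complex Plane} (Cambridge University
Press, Cambridge, 1995).

\end{thebibliography}
\end{document}
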